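\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{emp}[dfn]{Example}

\newenvironment{prf}{\noindent \textit{Proof} \ }{\hfill $\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\AA}{\hat{\mathcal{A}}}
\newcommand{\FF}{\hat{\mathcal{F}}}
\newcommand{\nn}{\nonumber}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Bihamiltonian Cohomologies of the Dispersionless KdV Hierarchy:
A Direct Proof of Vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Zhang that the third bihamiltonian
cohomology of the dispersionless KdV hierarchy vanishes in degrees $d\ge4$. The proof rests on
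one identity for the densities annihilated by both differentials. It applies to
all cohomological degrees at once, and needs neither spectral sequences nor the
auxiliary complex of polynomials in the pencil parameter. The existence and
uniqueness of the deformation with a given central invariant follow.
\end{abstract}

\tableofcontents

\section{Introduction}

Bihamiltonian cohomologies, due to Dubrovin and Zhang \cite{DZ}, govern the deformations
of a pair of compatible Poisson brackets. The second cohomology describes the
infinitesimal deformations, and the third contains the obstructions to extending them.
The basic example is the bihamiltonian structure of the dispersionless KdV hierarchy,
\begin{align}
&\{u(x),u(y)\}_1=\delta'(x-y), \label{br1}\\
&\{u(x),u(y)\}_2=u(x)\delta'(x-y)+\frac12 u_x(x) \delta(x-y). \label{br2}
\end{align}
These brackets define anticommuting differentials $d_1, d_2$ on the space $\FF$ of local
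multi-vectors. Let $\FF^p_d$ be the space of $p$-vectors of degree $d$ in the
$x$-derivatives (the definitions are recalled in Section \ref{sec-2}). The bihamiltonian
cohomologies are
\begin{equation}\label{def-bh}
BH^p_d(\FF)=\frac{\FF^p_d\cap\Ker d_1\cap\Ker d_2}{d_2d_1\FF^{p-2}_{d-2}}.
\end{equation}
The purpose of this paper is to give an elementary proof of the following theorem.

\begin{thm}\label{thm-1}
For the bihamiltonian structure \eqref{br1}, \eqref{br2} we have $BH^p_d(\FF)=0$ for all
$p\ge0$ and $d\ge4$. In particular, $BH^3_d(\FF)=0$ for $d\ge4$.
\end{thm}

The case $p=3$ is the main theorem of Liu and Zhang \cite[Theorem 1.1]{LZ13}. The case $p=2$ goes back to
\cite{LZ05, DLZ}, and the full statement is due to Carlet, Posthuma and Shadrin
\cite{CPS1}. The cases $p=2,3$ give the following result \cite[Theorem 1.2]{LZ13}.

\begin{thm}\label{thm-2}
Let $c(u)$ be a smooth function. There is a bihamiltonian structure of the form
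\begin{align}
&\{u(x),u(y)\}_1=\delta'(x-y), \label{df1}\\
&\{u(x),u(y)\}_2=u\,\delta'(x-y)+\frac12 u_x\, \delta(x-y)\nn\\
&\quad +\e^2 \Big(3 c\, \delta'''(x-y)+\frac92 c' u_x\, \delta''(x-y)
+\frac32\left(c'' u_x^2+c' u_{xx}\right) \delta'(x-y)\Big)\nn\\
&\quad+\sum_{g\ge 2}\e^{2 g}\sum_{k=0}^{2g+1} A_{g,k}\,\delta^{(2g+1-k)}(x-y),\label{df2}
\end{align}
where $A_{g,k}$ is a differential polynomial of degree $k$ and all coefficients are
evaluated at $x$. Any two such structures with the same $c(u)$ are related by a Miura type
transformation.
\end{thm}

The function $c(u)$ is called the central invariant. The existence statement was conjectured by
Lorenzoni \cite{Lor}, and checked to order $\e^8$ by Arsie and Lorenzoni \cite{AL}.

Let us recall how the vanishing has been proved before. The differentials $d_1,d_2$ lift to
derivations $D_1,D_2$ of the algebra $\AA$ of densities. Liu and Zhang \cite{LZ13} compare the
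bihamiltonian cohomologies with those of the complex $(\AA[\lambda],D_2-\lambda D_1)$ and of its
analogue for $\FF$, and obtain a long exact sequence. They then compute $BH^3(\AA)$ and $BH^4(\AA)$
by eliminating the highest jet variables, with a separate case analysis for each group.
Carlet, Posthuma and Shadrin \cite{CPS1} replace this computation by a spectral sequence for
$\AA[\lambda]$, filtered by the order of the highest derivative. They determine its first page and the
differential on it, and construct a contracting homotopy there. This method is extended to all scalar
pencils in \cite{CPS2}. General semisimple pencils are treated in \cite{CPS3}, and
by Carlet, Kramer and Shadrin in \cite{CKS}, through nested spectral sequences for $\AA[\lambda]$.

We work with the original cocycles throughout. If $D_1Q=D_2Q=0$, a one-line
computation gives
\begin{equation}\label{intro-key}
D_2D_1\Big(h\,\frac{\p Q}{\p\theta^1}\Big)=UQ-(D_2-uD_1)\,h\,\frac{\p Q}{\p u}.
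\end{equation}
Here $h$ is the homotopy of the Poincar\'e lemma for $D_1$, and $U$ multiplies each monomial by
a number, which is positive when $d\ge4$. The last term has higher order than $Q$ in the variables
$u_x,u_{xx},\dots$. So we can raise the order of $Q$ by subtracting an explicit coboundary, and after
at most $d+1$ subtractions nothing is left.

The operators in \eqref{intro-key} come from earlier work. The derivation $\p/\p\theta^1$
and the weight operator $U$ form the homotopy that \cite{CPS1} uses on the first page of its spectral
sequence, where the specialization $\lambda=u$ also occurs. That argument is akin to the classical
weight argument in Gelfand--Fuks cohomology \cite{Fuks}. The order in $u_x,u_{xx},\dots$ is the
first filtration of \cite{CPS3, CKS}, where it is combined with the Poincar\'e lemma and with the same
weights. Working with densities is the idea of \cite{LZ13}. Our contribution is the exact identity
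\eqref{intro-key} on $\Ker D_1\cap\Ker D_2$. It removes the parameter $\lambda$, the spectral
sequences and the comparison of cohomologies from the proof. No cohomological result is
quoted below.

Section \ref{sec-2} fixes the notation. Section \ref{sec-3} contains the complete proofs of both
theorems. Section \ref{sec-4} gives examples, and Section \ref{sec-5} some closing comments.

\section{Differential polynomials and the two differentials}\label{sec-2}

We follow the conventions of \cite{LZ13}. Let
\[\AA=C^\infty(\R)[u^1,u^2,\dots;\theta^0,\theta^1,\dots],\]
where $u=u^0$ is the coordinate on $\R$, the $u^s$ are even, the $\theta^s$ are odd, and
$\theta=\theta^0$. Upper indices on $u$ and $\theta$ count $x$-derivatives. A monomial is
a product of the variables $u^s$ $(s\ge1)$ and $\theta^s$ $(s\ge0)$ with a coefficient $f(u)$.
We denote by $\AA^p_d$ the span of the monomials that have $p$ odd factors and whose upper indices add up
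to $d$, and put $\AA_d=\bigoplus_p\AA^p_d$. Since an odd variable cannot be repeated,
\begin{equation}\label{bound}
\AA^p_d=0\quad\mbox{if}\quad d<p(p-1)/2.
\end{equation}
Odd derivatives act from the left. All derivations below act on the coefficients $f(u)$ by the chain
rule, so they are determined by their values on the $u^s$ and $\theta^s$.

The total derivative is the even derivation with $\p u^s=u^{s+1}$ and $\p\theta^s=\theta^{s+1}$.
It is injective on $\AA_d$ for $d\ge1$. Indeed, let $n\ge1$ be the largest upper index occurring in
a nonzero $Q\in\AA_d$. The coefficients of $u^{n+1}$ and $\theta^{n+1}$ in $\p Q$ are
$\p Q/\p u^n$ and $\p Q/\p\theta^n$, and they are not both zero.

Let $\FF=\AA/\p\AA$, with projection $\int:\AA\to\FF$, and let $\FF^p_d=\int\AA^p_d$. The variational
derivatives $\delta_u=\sum_s(-\p)^s\frac{\p}{\p u^s}$ and
$\delta_\theta=\sum_s(-\p)^s\frac{\p}{\p\theta^s}$ vanish on $\p\AA$. The Schouten bracket of
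a $p$-vector $P$ and a $q$-vector $Q$ is
\begin{equation}\label{schouten}
[P,Q]=\int\left(\delta_\theta P\,\delta_uQ+(-1)^p\,\delta_uP\,\delta_\theta Q\right).
\end{equation}
It satisfies $[P,Q]=(-1)^{pq}[Q,P]$ and, for an $r$-vector $R$, the Jacobi identity
\[(-1)^{pr}[[P,Q],R]+(-1)^{qp}[[Q,R],P]+(-1)^{rq}[[R,P],Q]=0,\]
see \cite{Getz, LZ11}. We need these two properties only for Theorem \ref{thm-2}.

A bivector $P$ with $\delta_\theta P=\sum_s a_s\theta^s$ represents the bracket
$\{u(x),u(y)\}=\sum_s a_s\delta^{(s)}(x-y)$. Two bivectors form a bihamiltonian structure if
their Schouten brackets with themselves and with each other vanish. Miura type transformations
are the maps $\exp(\ad_X)$ with $X=\sum_{k\ge1}\e^kX_k$, $X_k\in\FF^1_k$. They form a group and
preserve the Schouten bracket.

The structure \eqref{br1}, \eqref{br2} is represented by
\[P_1=\frac12\int\theta\theta^1,\qquad P_2=\frac12\int u\,\theta\theta^1,\]
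and $d_a=[P_a,\,\cdot\,]$. Integration by parts in \eqref{schouten} gives $d_a\int Q=\int D_aQ$, where
$D_1,D_2$ are the odd derivations that commute with $\p$ and satisfy
\begin{equation}\label{def-D}
D_1u=\theta^1,\quad D_1\theta=0,\qquad
D_2u=u\theta^1+\frac12u^1\theta,\quad D_2\theta=\frac12\theta\theta^1.
\end{equation}
Both map $\AA^p_d$ to $\AA^{p+1}_{d+1}$, and
\[D_1^2=D_2^2=D_1D_2+D_2D_1=0.\]
These three operators are derivations commuting with $\p$, so it is enough to check the equalities
on $u$ and $\theta$. Finally, we write
\[Z^p_d=\AA^p_d\cap\Ker D_1\cap\Ker D_2,\qquad
BH^p_d(\AA)=Z^p_d\big/D_2D_1\AA^{p-2}_{d-2}.\]

\section{The vanishing of the bihamiltonian cohomologies}\label{sec-3}

\subsection{Some preparations}

Let $I\subset\AA$ be the ideal generated by $u^1,u^2,\dots$. Its power $I^k$ is spanned by the
monomials with at least $k$ factors $u^s$, $s\ge1$. Thus $I^0=\AA$ and $I^{d+1}\cap\AA_d=0$.

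The first lemma is the usual Poincar\'e lemma (cf.\ \cite{Getz, LZ11}).

\begin{lem}\label{lem-h}
There are linear maps $h:\AA^p_d\to\AA^{p-1}_{d-1}$, defined for $d\ge2$, which send elements of
$I^k$ into $I^{k+1}$ and satisfy $D_1h+hD_1=1$.
\end{lem}
\begin{prf}
Put
\[h_0=\sum_{s\ge1}u^s\frac{\p}{\p\theta^{s+1}},\qquad N=D_1h_0+h_0D_1.\]
The even derivation $N$ annihilates $u,\theta,\theta^1$ and fixes $u^s,\theta^{s+1}$ for $s\ge1$. So it
multiplies a monomial by the number of its factors of the second kind. This number is positive when
$d\ge2$. Moreover $N$ commutes with $D_1$, because $D_1^2=0$. Take $h=h_0N^{-1}$.
\end{prf}

Next we introduce the derivations
\[\Delta=D_2-uD_1,\qquad \iota=\frac{\p}{\p\theta^1},\qquad \p_u=\frac{\p}{\p u},\]
and the weight operator
\[U=\sum_{s\ge1}\Big(\frac s2+1\Big)u^s\frac{\p}{\p u^s}
+\sum_{s\ge0}\frac{s-1}2\,\theta^s\frac{\p}{\p\theta^s}.\]
On a monomial in $\AA^p_d$ with exactly $k$ factors $u^s$, $s\ge1$, the operator $U$ is
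multiplication by
\begin{equation}\label{weight}
w_k=k+\frac{d-p}{2}.
\end{equation}

\begin{lem}\label{lem-cartan}
We have $\Delta I^k\subset I^k$ for all $k$, and
\[\iota D_1+D_1\iota=\p_u,\qquad \iota\Delta+\Delta\iota=U.\]
\end{lem}
\begin{prf}
By \eqref{def-D} and the Leibniz rule,
\begin{align*}
\Delta u^s&=\sum_{j=1}^s\binom sj u^j\theta^{s+1-j}+\frac12\sum_{j=0}^s\binom sj u^{j+1}\theta^{s-j},\\
\Delta\theta^s&=\frac12\sum_{j=0}^s\binom sj\theta^j\theta^{s+1-j}.
\end{align*}
Since $\Delta u^s\in I$, the derivation $\Delta$ preserves $I$ and its powers.
The two identities are equalities of derivations, so we check them on the $u^s$ and $\theta^s$.
The terms $D_1\iota$ and $\Delta\iota$ do not contribute, as $\iota$ sends these variables to constants.
The first identity follows from $D_1u^s=\theta^{s+1}$ and $D_1\theta^s=0$. For the second, the
terms containing $\theta^1$ in the formulas above give
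\[\iota\Delta u=0,\qquad \iota\Delta u^s=u^s+\frac s2u^s\quad(s\ge1),\qquad
\iota\Delta\theta^s=\frac s2\theta^s-\frac12\theta^s\quad(s\ge0),\]
as required.
\end{prf}

\subsection{The bihamiltonian cohomology $BH(\AA)$}

\begin{thm}\label{thm-A}
If $d\ge4$, then $Z^p_d=D_2D_1\AA^{p-2}_{d-2}$ for every $p$.
\end{thm}
\begin{prf}
By \eqref{bound} we may assume $d\ge p(p-1)/2$. Together with $d\ge4$ this gives $d>p$, so all the
numbers $w_k$ in \eqref{weight} are positive.

Let $Q\in Z^p_d$. Then $D_1Q=\Delta Q=0$, and Lemma \ref{lem-cartan} gives
\[D_1\iota Q=\p_uQ,\qquad \Delta\iota Q=UQ.\]
By Lemma \ref{lem-h}, $D_1h\iota Q=\iota Q-h\p_uQ$. Since $D_2D_1=\Delta D_1$, we obtain
\begin{equation}\label{key}
D_2D_1\,h\iota Q=\Delta(\iota Q-h\p_uQ)=UQ-\Delta h\p_uQ.
\end{equation}

Suppose that $Q\in I^k$. Then $UQ-w_kQ\in I^{k+1}$. Also $\Delta h\p_uQ\in I^{k+1}$, because $\p_u$ and
$\Delta$ preserve the powers of $I$ while $h$ raises them. Hence
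\begin{equation}\label{descent}
Q-\frac1{w_k}D_2D_1\,h\iota Q\ \in\ Z^p_d\cap I^{k+1}.
\end{equation}
Starting with any element of $Z^p_d$, apply this step for $k=0,1,\dots,d$ in turn. Each step
subtracts an element of $D_2D_1\AA^{p-2}_{d-2}$, and the result lies in $I^{d+1}\cap\AA_d=0$.
\end{prf}

\subsection{Proof of Theorem \ref{thm-1} and Theorem \ref{thm-2}}\label{sec-33}

\noindent\textit{Proof of Theorem \ref{thm-1}} \
Let $Q\in\AA^p_d$ with $d\ge4$ and $d_1\int Q=d_2\int Q=0$. We change $Q$ by total derivatives
until it belongs to $Z^p_d$.

Write $D_1Q=\p R$ with $R\in\AA^{p+1}_d$. Then $\p D_1R=D_1^2Q=0$. Since $\p$ is injective in positive
degrees, $D_1R=0$, and so $R=D_1hR$ by Lemma \ref{lem-h}. Replacing $Q$ by $Q-\p hR$, we may assume that
$D_1Q=0$.

Now write $D_2Q=\p S$ with $S\in\AA^{p+1}_d$. Then $\p D_1S=-D_2D_1Q=0$ and $\p D_2S=D_2^2Q=0$, so
$S\in Z^{p+1}_d$. By Theorem \ref{thm-A}, $S=D_2D_1X$ with $X\in\AA^{p-1}_{d-2}$. Thus
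$Q-\p D_1X\in Z^p_d$.

By Theorem \ref{thm-A} again, $Q-\p D_1X=D_2D_1Y$ with $Y\in\AA^{p-2}_{d-2}$. Therefore
$\int Q=d_2d_1\int Y$. \hfill$\Box$

\bigskip
\noindent\textit{Proof of Theorem \ref{thm-2}} \
We use the standard argument of deformation theory, as in \cite{LZ05, LZ13}. The $\e^2$ term
of \eqref{df2} is represented by $Q_1=-\frac32\int c(u)\theta^1\theta^2$, since
\[\delta_\theta Q_1=\frac32\p(c\,\theta^2)+\frac32\p^2(c\,\theta^1)
=3c\,\theta^3+\frac92(\p c)\,\theta^2+\frac32(\p^2c)\,\theta^1.\]
We have $d_1Q_1=d_2Q_1=0$, because \eqref{def-D} gives
\[D_1(c\,\theta^1\theta^2)=0,\qquad
D_2(c\,\theta^1\theta^2)=\frac12\p(c\,\theta\theta^1\theta^2).\]

\emph{Existence.} Let $m\ge2$. Suppose that $\Pi=P_2+\sum_{g=1}^{m-1}\e^{2g}Q_g$, with
$Q_g\in\FF^2_{2g+1}$, satisfies $[P_1,\Pi]=0$ and $[\Pi,\Pi]=\mathcal O(\e^{2m})$. This holds for
$m=2$. The coefficient of $\e^{2m}$ in $[\Pi,\Pi]$ is
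\[W=\sum_{g=1}^{m-1}[Q_g,Q_{m-g}]\in\FF^3_{2m+2}.\]
The Jacobi identity gives $[P_1,[\Pi,\Pi]]=[\Pi,[\Pi,\Pi]]=0$, whence $d_1W=d_2W=0$. By Theorem
\ref{thm-1}, $W=d_2d_1X$ with $X\in\FF^1_{2m}$. Put $Q_m=-\frac12d_1X$. Then $d_1Q_m=0$ and
$W+2d_2Q_m=0$, so $\Pi+\e^{2m}Q_m$ satisfies the same hypotheses with $m+1$ in place of $m$.

\emph{Uniqueness.} Let $(P_1,\Pi)$ and $(P_1,\Pi')$ be bihamiltonian structures of the form
\eqref{df1}, \eqref{df2} with the same $c(u)$. Then $\Pi'-\Pi=\e^{2m}R+\mathcal O(\e^{2m+2})$ for some
$m\ge2$ and $R\in\FF^2_{2m+1}$. The coefficients of $\e^{2m}$ in $[P_1,\Pi'-\Pi]=0$ and
$[\Pi',\Pi']-[\Pi,\Pi]=0$ give $d_1R=d_2R=0$. By Theorem \ref{thm-1}, $R=d_2X$ with $X=d_1H$ and
$H\in\FF^0_{2m-1}$. The transformation $\exp(\e^{2m}\ad_X)$ fixes $P_1$, preserves the form \eqref{df2}, and
takes $\Pi$ to $\Pi'+\mathcal O(\e^{2m+2})$. Repeat this for $m+1,m+2,\dots$. The
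composition of these transformations converges $\e$-adically and takes $(P_1,\Pi)$ to $(P_1,\Pi')$.
\hfill$\Box$

\begin{rmk}\label{rmk-univ}\rm
The construction involves no integration in $u$. Its only step without an explicit formula so far
is solving $\p R=V$ for $V\in\p\AA$ with $q\ge1$ odd factors. Integrating
$qV=\sum_s\theta^s\,\p V/\p\theta^s$ by parts and using $\delta_\theta V=0$, we find
\[R=\frac1q\sum_{i,j\ge0}\theta^i(-\p)^j\frac{\p V}{\p\theta^{i+j+1}}.\]
Moreover $D_2$ is applied only to elements of $\Ker D_1$, where it equals $\Delta$, and the coefficients of
$\Delta$ do not contain $u$. Hence the $A_{g,k}$ can be taken to be polynomials in
$u_x,u_{xx},\dots$ and $c(u),c'(u),\dots$, with rational coefficients that are the same for all $c$.
\end{rmk}

\section{Some examples}\label{sec-4}

This section illustrates the method and is not needed for the proofs above.

\begin{emp}\rm
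The first obstruction in Theorem \ref{thm-2} is $[Q_1,Q_1]=-9\int cc'\,\theta^1\theta^2\theta^3$.
Its density is annihilated by $D_1$, and $D_2$ maps it to $\p S$, where
\[S=f\,\theta\theta^1\theta^2\theta^3\in Z^4_6,\qquad f=-\frac92cc'.\]
Here $w_0=1$ and $I\cap\AA^4_6=0$. So a single step \eqref{descent} gives
\[S=D_2D_1h\iota S=D_2D_1\Big(\frac12f\,\theta\,(u^1\theta^3-u^2\theta^2)\Big).\]
\end{emp}

\begin{emp}\rm
The bound $d\ge4$ is sharp. For $p=d=3$ we have $w_0=0$, and the first step \eqref{descent} is
not defined. By \eqref{bound}, $\FF^3_3\cong C^\infty(\R)\,\theta\theta^1\theta^2$ and $\FF^4_4=0$. The
space $\AA^1_1$ is spanned by the elements $f(u)\theta^1$ and $f(u)u^1\theta$, and
\[D_1(f\theta^1)=0,\qquad D_1(fu^1\theta)=-2D_2(f\theta^1).\]
Thus $D_2D_1\AA^1_1=0$ and $BH^3_3(\FF)\cong C^\infty(\R)$, in agreement with \cite{CPS1}.
\end{emp}

\begin{emp}\rm
Keep $P_1$ and take $P_2=\frac12\int\varphi(u)\theta\theta^1$, where $\varphi'$ vanishes nowhere. Then
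\[D_2u=\varphi\,\theta^1+\frac12\varphi'u^1\theta,\qquad D_2\theta=\frac12\varphi'\theta\theta^1.\]
The derivation $\Delta=D_2-\varphi D_1$ again sends every $u^s$, $s\ge0$, into $I$. The
computation in Lemma \ref{lem-cartan} now shows that $\iota\Delta+\Delta\iota-\varphi'U$ maps $I^k$ into
$I^{k+1}$. For $Q\in Z^p_d\cap I^k$ with $d\ge4$, put $Y=\iota Q/\varphi'$. Since
$D_1\iota Q=\p_uQ$, we have $D_1Y\in I^k$, and so
\[D_2D_1hY=\Delta Y-\Delta hD_1Y\equiv\frac1{\varphi'}\,\Delta\iota Q\equiv w_kQ\pmod{I^{k+1}}.\]
The rest of the proof of Theorem \ref{thm-1} is unchanged. This recovers the vanishing for $d\ge4$
proved in \cite{CPS2} for scalar pencils, here written in a flat coordinate of the first bracket.
\end{emp}

\section{Conclusion}\label{sec-5}

The vanishing theorem of Liu and Zhang, and its extension to all cohomological degrees, follow from
the identity \eqref{key} and the positivity of the weights \eqref{weight}. The proof also gives a
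finite algebraic procedure for each term of the deformation \eqref{df2}.

The argument uses the fact that, with one dependent variable, the pencil degenerates at a single
value of $\lambda$. A semisimple pencil with $n$ dependent variables has $n$ such values, and we have
not treated that case. It would be interesting to know whether a similar identity can replace the
spectral sequences of \cite{CPS3, CKS}.

\end{document}
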